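# Response functions of a strongly interacting Fermi gas to third order in the virial expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic density and spin response functions of a homogeneous Fermi gas with zero-range interactions are derived to third order in the fugacity, for any momentum transfer, frequency, scattering length and polarization. The third-order term is a double contour integral built from elementary vertices and the three-body amplitude. It converges absolutely and is an entire function of frequency. At unitarity the amplitude is explicit, and the $q^2$ terms of both static structure factors are evaluated. In the density channel the third-order $q^2$ term exceeds the second-order one once the fugacity is above 0.11.

## I. Introduction

Bragg spectroscopy measures the density and spin response of a Fermi gas across the BCS-BEC crossover [1,2]. The same functions set the neutrino opacity of hot neutron matter [3]. At low density and high temperature they can be expanded in the fugacity $z$, and each order is a few-body problem.

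For the dynamic response this expansion has so far stopped at second order. Hu, Liu and Drummond treated the trapped gas [4], and Hu and Liu the homogeneous gas at unitarity [5]. Shen covered the homogeneous crossover with partial-wave sums and left the higher orders open [6]. Later second-order work treats neutron matter with a pseudopotential [7] and the viscosity spectra [8].

Three-body terms are known for the equation of state [9,10], the structure factors at $q=0$ [11], the one-particle spectral function [12] and the three-body contact [13]. The operator product expansion holds at any fugacity, but only at large momentum or frequency [14]. To my knowledge the third-order response at general $q$ and $\omega$ has not been obtained.

In this work that term is derived. The result is Eq. (2.6) with the kernel (2.15). The calculation uses the center-of-mass separation of Refs. [4,6], traces of two resolvents as in Nishida's work [8], and the Skorniakov–Ter-Martirosian (STM) equation [15]. At unitarity it also uses Efimov's solution [16] and integrals over imaginary exponents, introduced for the third virial coefficient in Ref. [17].

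Section II presents the formalism. Section III discusses the frequency dependence, the weak-coupling limit and the static response, and Sec. IV concludes. The appendices contain the direct vertices, the proof of convergence and the hyperangular integrals.

The units are $\hbar=k_B=m=1$, with $\beta=1/T$, $\lambda=\sqrt{2\pi\beta}$ and $\int_{\bf p}=\int d^3p/(2\pi)^3$.

## II. Formalism for dynamic response functions

The two spin states have equal masses and fugacities $z_\uparrow,z_\downarrow$. Unlike spins interact with scattering length $a$. A probe of momentum ${\bf q}\neq0$ couples to

$$\rho=\sum_j c_j\,e^{i{\bf q}\cdot{\bf r}_j},\tag{2.1}$$

where $c_j$ is $c_\uparrow$ or $c_\downarrow$ according to the spin of atom $j$. The response per unit volume $\mathcal V$ is defined by

$$F(q,\tau)=\frac{\langle\rho^\dagger(\tau)\rho\rangle}{\mathcal V}=\int d\omega\,e^{-\omega\tau}S(q,\omega).\tag{2.2}$$

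Thus $S=c_\uparrow^2S_{\uparrow\uparrow}+2c_\uparrow c_\downarrow S_{\uparrow\downarrow}+c_\downarrow^2S_{\downarrow\downarrow}$. The density response $S_D$ has $(c_\uparrow,c_\downarrow)=(1,1)$ and the spin response $S_S$ has $(1,-1)$. The expansion reads

$$S=S^0+z_\uparrow z_\downarrow\Delta S_{11}+z_\uparrow^2z_\downarrow\Delta S_{21}+z_\uparrow z_\downarrow^2\Delta S_{12}+\dots\tag{2.3}$$

Here $S^0$ is the ideal Fermi gas response and $\Delta$ denotes the change due to interactions. The term $\Delta S_{12}$ follows from $\Delta S_{21}$ by $c_\uparrow\leftrightarrow c_\downarrow$.

For $i$ up and $j$ down atoms, let $Z_{ij}={\rm Tr}\,e^{-\beta H}$ and $Y_{ij}=\mathcal V^{-1}{\rm Tr}[e^{-(\beta-\tau)H}\rho^\dagger e^{-\tau H}\rho]$. Expanding $F=\sum z_\uparrow^iz_\downarrow^jY_{ij}/\sum z_\uparrow^iz_\downarrow^jZ_{ij}$ gives

$$\Delta F_{11}=\Delta Y_{11},\qquad \Delta F_{21}=\Delta Y_{21}-\left(Z_{10}\Delta Y_{11}+Y_{10}\Delta Z_{11}\right).\tag{2.4}$$

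The bracket is $\Delta Y$ for a *reference system* of three atoms in which one up atom is distinguishable and free. Terms with one probe on that atom and one on the pair vanish for $q\ne0$. The reference system will be subtracted before the trace is taken, and the large-volume limit is taken order by order.

For $N$ atoms, $H={\bf K}^2/2N+h$, where ${\bf K}$ is the total momentum. The probe shifts ${\bf K}$ by ${\bf q}$. On the relative motion it acts as $\sum_jc_je^{i{\bf q}\cdot({\bf r}_j-{\bf r}_{cm})}$, which is called $\rho$ from now on. The trace over ${\bf K}$ gives $N^{3/2}\lambda^{-3}e^{-q^2\tau(\beta-\tau)/2N\beta}$. This exponential is the two-sided Laplace transform of

$$W_N(\epsilon)=\sqrt{\frac{N\beta}{2\pi q^2}}\exp\left[-\frac{N\beta}{2q^2}\Big(\epsilon-\frac{q^2}{2N}\Big)^2\right].\tag{2.5}$$

The relative motion is written with the resolvent $G(E)=(h-E)^{-1}$, as $e^{-\tau h}=\oint e^{-\tau E}G(E)\,dE/2\pi i$. The contour runs clockwise around the spectrum. It consists of the half-lines ${\rm Im}\,E=\pm\eta$, joined at ${\rm Re}\,E=E_0$. Any $\eta>0$ and $E_0<0$ may be used, provided $E_0<-1.35/a^2$ when $a>0$ (Appendix B).

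Let $\Pi_{ij}(E,E')$ be ${\rm Tr}[G(E)\rho^\dagger G(E')\rho]$ with the subtractions of Eq. (2.4). Then, with $N=i+j$,

$$\boxed{\;\Delta S_{ij}(q,\omega)=\frac{N^{3/2}}{\lambda^3}\oint\frac{dE}{2\pi i}\oint\frac{dE'}{2\pi i}\;e^{-\beta E}\,W_N(\omega+E-E')\,\Pi_{ij}(E,E').\;}\tag{2.6}$$

To verify this, multiply by $e^{-\omega\tau}$ with $0<\tau<\beta$ and integrate over $\omega$. Since $W_N$ is entire, the line of integration can be shifted. One obtains the center-of-mass factor times $e^{-(\beta-\tau)E-\tau E'}$, and hence $\Delta F_{ij}$. Uniqueness of the Laplace transform gives Eq. (2.6).

### A. Second order

For two atoms the free Hamiltonian is $k^2$ and the probe shifts ${\bf k}$ by $\pm{\bf q}/2$. Let $B\psi=\int_{\bf k}\psi({\bf k})$, and let $G_0$ be the free resolvent. Then

$$G=G_0+G_0B^\dagger t\,BG_0,\qquad \frac1{t(E)}=d(E)=\frac{\sqrt{-E}-1/a}{4\pi}.\tag{2.7}$$

Square roots have positive real part. The basic loop is

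$$D_Q(e,e')=\int_{\bf k}\frac1{(k^2-e)[({\bf k}+{\bf Q})^2-e']}=\frac1{4\pi Q}\arctan\frac{Q}{\sqrt{-e}+\sqrt{-e'}}.\tag{2.8}$$

A loop with one probe equals $(c_\uparrow+c_\downarrow)D_{q/2}$. The loop with two probes, $M_2=BG_0(e)\rho^\dagger G_0(e')\rho\,G_0(e)B^\dagger$, is

$$M_2(e,e')=(c_\uparrow^2+c_\downarrow^2)\,\partial_eD_{q/2}(e,e')+2c_\uparrow c_\downarrow\frac{D_{q/2}(e,e')-D_q(e,e)}{q^2/4-e+e'}.\tag{2.9}$$

The last term follows by partial fractions from $({\bf k}+{\bf q}/2)^2+({\bf k}-{\bf q}/2)^2-2k^2=q^2/2$. Inserting Eq. (2.7) in the trace gives

$$\Pi_{11}=t(E)M_2(E,E')+t(E')M_2(E',E)+(c_\uparrow+c_\downarrow)^2\,t(E)t(E')D_{q/2}(E,E')^2.\tag{2.10}$$

This elementary kernel covers both sides of the resonance. The dimer enters as the pole of $t$.

### B. Third order

Let atoms 1 and 2 have spin up and atom 3 spin down. States are antisymmetric functions $\psi({\bf k}_1,{\bf k}_2)$ of the momenta in the center-of-mass frame, and $G_0(E)$ multiplies by

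$$g_E({\bf k}_1,{\bf k}_2)=(k_1^2+k_2^2+{\bf k}_1\cdot{\bf k}_2-E)^{-1}.$$

Now $(B\psi)({\bf p})=\int_{{\bf k}_1}\psi({\bf k}_1,{\bf p})$ puts atoms 1 and 3 in contact, leaving a spectator of momentum ${\bf p}$. Let $P$ exchange atoms 1 and 2, and set $\mathcal B=B(1-P)/\sqrt2$. On antisymmetric states the two contact potentials add up to $g_0\mathcal B^\dagger\mathcal B$, where $g_0$ is the bare coupling.

Summing the Born series gives $G=G_0+G_0\mathcal B^\dagger\mathcal T\mathcal BG_0$, with $\mathcal T=\Gamma^{-1}$ and $\Gamma=-1/g_0-\mathcal BG_0\mathcal B^\dagger$. For any $O$ commuting with $P$,

$$\mathcal BO\mathcal B^\dagger=BOB^\dagger-BOPB^\dagger .$$

These two parts will be called direct and exchange. The direct part of $\Gamma$ is renormalized as for two atoms, which leaves the STM operator

$$\Gamma(E)=d(E-\tfrac34p^2)+X,\qquad X({\bf p}',{\bf p})=g_E({\bf p},{\bf p}').\tag{2.11}$$

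In three-body formulas, $d$ and $t$ denote multiplication by $d(E-\frac34p^2)$ and by its inverse.

The probe enters through two vertices,

$$\begin{aligned}V&=\mathcal BG_0(E')\rho\,G_0(E)\mathcal B^\dagger=V_d+V_x,\\ M&=\mathcal BG_0(E)\rho^\dagger G_0(E')\rho\,G_0(E)\mathcal B^\dagger=M_d+M_x.\end{aligned}\tag{2.12}$$

Probing atom $j$ shifts $({\bf k}_1,{\bf k}_2)$ by ${\bf u}_j=(\delta_{j1}-\frac13){\bf q}$ and ${\bf v}_j=(\delta_{j2}-\frac13){\bf q}$. In an exchange term the incoming spectator fixes the initial ${\bf k}_1$ and the outgoing spectator fixes the final ${\bf k}_2$. No integration remains:

$$V_x({\bf p}',{\bf p})=-\sum_{j=1}^3c_j\,g_{E'}({\bf p}+{\bf u}_j,{\bf p}')\,g_E({\bf p},{\bf p}'-{\bf v}_j),\tag{2.13}$$

$$M_x({\bf p}',{\bf p})=-\sum_{i,j=1}^3c_ic_j\,g_E({\bf p}+{\bf u}_j-{\bf u}_i,{\bf p}')\,g_{E'}({\bf p}+{\bf u}_j,{\bf p}'+{\bf v}_i)\,g_E({\bf p},{\bf p}'+{\bf v}_i-{\bf v}_j).\tag{2.14}$$

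The direct vertices are also elementary and are given in Appendix A.

Now insert $G$ in ${\rm Tr}[G(E)\rho^\dagger G(E')\rho]$. The term without $\mathcal T$ is the ideal gas. The term with $\mathcal T(E)$ alone is ${\rm Tr}[\mathcal TM]$. The term with $\mathcal T(E')$ alone is the same with $E\leftrightarrow E'$ and ${\bf q}\to-{\bf q}$, and by parity the sign of ${\bf q}$ is immaterial. The term with both is ${\rm Tr}[\mathcal TV^{\mathsf T}\mathcal T'V]$, where a prime on an operator means energy $E'$ and $\mathsf T$ transposes the kernel.

The reference system has resolvent $G_0+G_0B^\dagger tBG_0$ and no antisymmetrization. It therefore gives the same three terms with $\mathcal T,V,M$ replaced by $t,V_d,M_d$. Subtracting them yields

$$\boxed{\;\Pi_{21}={\rm Tr}\big[\mathcal TM-tM_d\big]+(E\leftrightarrow E')+{\rm Tr}\big[\mathcal TV^{\mathsf T}\mathcal T'V-tV_d^{\mathsf T}t'V_d\big].\;}\tag{2.15}$$

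The traces run over one momentum ${\bf p}$. The only non-elementary input is $\mathcal T$, the same amplitude that determines the third virial coefficient.

### C. Unitarity

For $1/a=0$ the amplitude is explicit. Define

$${\bf r}={\bf r}_1-{\bf r}_3,\qquad {\bf y}=\frac{2{\bf r}_2-{\bf r}_1-{\bf r}_3}{\sqrt3},\qquad R^2=r^2+y^2,\qquad\tan\alpha=\frac ry .$$

With $L=l(l+1)$, let $\varphi_l(\alpha)$ solve

$$\varphi_l''=\Big(\frac L{\cos^2\alpha}+s^2\Big)\varphi_l,\qquad\varphi_l(0)=1,\quad\varphi_l(\pi/2)=0.\tag{2.16}$$

It is proportional to $\chi_l(\pi/2-\alpha)$, where $\chi_0(\theta)=\sinh s\theta$ and $\chi_l=(\partial_\theta-l\cot\theta)\chi_{l-1}$. Set

$$d_l=-\varphi_l'(0),\qquad x_l=\frac{4(-1)^l}{\sqrt3}\varphi_l(\pi/3),\qquad\Lambda_l=1+\frac{x_l}{d_l}.\tag{2.17}$$

Let $\gamma_l(\nu)$ be $d_l+x_l$ at $s=i\nu$. Its positive zeros are Efimov's exponents [16]. In the ${\bf y}$ representation, with $\kappa=\sqrt{-E}$,

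$$\mathcal T({\bf y},{\bf y}')=-\frac{8\pi}{yy'}\sum_{lm}Y_{lm}(\hat{\bf y})Y_{lm}^*(\hat{\bf y}')\sum_{\substack{\nu>0\\ \gamma_l(\nu)=0}}\frac{\nu\,I_\nu(\kappa y_<)K_\nu(\kappa y_>)}{\gamma_l'(\nu)},\tag{2.18}$$

as shown in Appendix C. At unitarity the third-order response is thus reduced to sums and integrals of known functions.

## III. Results and Discussions

### A. Frequency dependence

Appendix B shows that the traces in Eq. (2.15) are finite for every $a$, and that on the contour

$$|\Pi_{21}(E,E')|\le{\rm const}\,(1+|E|+|E'|)^{b}\tag{3.1}$$

for some power $b$. In Eq. (2.6) the factor $e^{-\beta E}$ controls ${\rm Re}\,E$, and $W_3$ controls ${\rm Re}(E'-E)$. The integral therefore converges absolutely, uniformly for $\omega$ in bounded sets of the complex plane.

It follows that $\Delta S_{21}$ is an entire function of $\omega$. At finite temperature it has no cusp or threshold singularity, either at the atomic or at the molecular recoil frequency. The formula gives real frequencies without analytic continuation, and $\eta$ is never sent to zero. The choice $\eta\sim q/\sqrt\beta$ keeps the Gaussian of moderate size on the contour.

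Detailed balance, $S(q,-\omega)=e^{-\beta\omega}S(q,\omega)$, holds at each order. It follows from $\Pi(E,E')=\Pi(E',E)$ and $W_N(-\epsilon)=e^{-\beta\epsilon}W_N(\epsilon)$.

The limit $q\to0$ checks the subtractions. With $C=2c_\uparrow+c_\downarrow$, the vertices become $V=C(\Gamma-\Gamma')/(E'-E)$ and $M=C\,\partial_EV$. The identity $\mathcal T(\Gamma-\Gamma')\mathcal T'=\mathcal T'-\mathcal T$ cancels all terms with denominator $(E'-E)^2$, leaving

$$\Pi_{21}=C^2\,\frac{\Theta(E)-\Theta(E')}{E-E'},\qquad\Theta=-{\rm Tr}[\mathcal T\partial_E\Gamma-t\,\partial_Ed].\tag{3.2}$$

Here $\Theta$ is the connected trace of the resolvent, so $3^{3/2}\oint e^{-\beta E}\Theta\,dE/2\pi i$ is the virial coefficient $\Delta b_3$. Hence $\int d\omega\,\Delta S_{21}\to C^2\Delta b_3/\lambda^3$, which is the thermodynamic sum rule.

### B. Interaction dependence

On the far BCS side $t\to-4\pi a$. To first order in $a$, only ${\rm Tr}[tM_x]$ and its $E\leftrightarrow E'$ partner survive in Eq. (2.15). The $c_\downarrow^2$ part of this trace is

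$$4\pi a\int_{\bf p}\frac1{(3p^2-E)^2\,[3({\bf p}-{\bf q}/3)^2-E']}.$$

Adding the $c_\downarrow^2$ part of Eq. (2.10) and doing the Gaussian integrals gives, to first order in $z_\downarrow$,

$$\Delta F_{\downarrow\downarrow}=-4\pi a\beta\;\frac{z_\uparrow-2^{-3/2}z_\uparrow^2}{\lambda^3}\;\frac{z_\downarrow}{\lambda^3}\,e^{-q^2\tau(\beta-\tau)/2\beta}.\tag{3.3}$$

This is the Hartree shift $\mu_\downarrow\to\mu_\downarrow-4\pi an_\uparrow$, with the correct Pauli term in the density $n_\uparrow$.

The second-order part of Eq. (3.3) is absent from the arXiv version of Ref. [6]. There the terms linear in $a$ cancel in the spin-parallel channel. That calculation uses $\sum_l(2l+1)P_l(x)Q_l(x)=0$ for the Legendre functions. However, the imaginary part of $\sum_l(2l+1)Q_l(x+i0)^2=[(x+i0)^2-1]^{-1}$ gives

$$\sum_l(2l+1)P_l(x)Q_l(x)={\rm sgn}(x)\,\delta(x^2-1).\tag{3.4}$$

The delta function is the forward-scattering contribution, and Eq. (2.10) includes it. Without it the $f$-sum rule $\int d\omega\,\omega S_{\sigma\sigma}=n_\sigma q^2/2$ fails, because $n_\sigma$ has a term of order $az^2$.

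### C. Static response function

The static response is $S(q)=F(q,0)$. Write $\langle\!\langle O\rangle\!\rangle$ for the three-body trace ${\rm Tr}[e^{-\beta h}O]$ with the subtractions of Eq. (2.4). Then $\Delta S_{21}(q)=3^{3/2}\lambda^{-3}\langle\!\langle\rho^\dagger\rho\rangle\!\rangle$. Expanding in $q$ and using $r_{12}^2+r_{13}^2+r_{23}^2=\frac32R^2$ gives

$$\Delta S_{21}(q)=\frac{3^{3/2}}{\lambda^3}\Big\{C^2\langle\!\langle1\rangle\!\rangle-\frac{q^2c_\uparrow}3\Big[\frac{c_\uparrow+2c_\downarrow}2\langle\!\langle R^2\rangle\!\rangle+(c_\uparrow-c_\downarrow)\langle\!\langle r_{12}^2-\tfrac12R^2\rangle\!\rangle\Big]+O(q^4)\Big\}.\tag{3.5}$$

At unitarity, Eq. (C4) gives the moments needed at any order in $q^2$. The first two are

$$\langle\!\langle1\rangle\!\rangle=-\sum_l\frac{2l+1}{2\pi}\int_0^\infty ds\ln\Lambda_l,\qquad\langle\!\langle R^2\rangle\!\rangle=-\beta\sum_l\frac{2l+1}{3\pi}\int_0^\infty ds\,(1+3s^2)\ln\Lambda_l.\tag{3.6}$$

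The first formula is the known one for $\Delta b_3$ [17]. The third moment is $\langle\!\langle r_{12}^2-\frac12R^2\rangle\!\rangle=(2\beta/3\pi)\sum_lA_l$, with

$$A_l=(2l+1)\int_0^\infty ds\left\{\frac L2\ln\Lambda_l+s^2\Big(1-\frac1{\Lambda_l}\Big)\left[\frac14-\frac{3L}4\frac{\partial\ln d_l}{\partial s^2}+\frac{\sqrt3}8\frac{\varphi_l'(\pi/3)}{\varphi_l(\pi/3)}\right]\right\}.\tag{3.7}$$

These sums and integrals converge exponentially, since Eq. (2.16) implies $0<\varphi_l(\pi/3)\le e^{-(\pi/3)\sqrt{L+s^2}}$.

The moments (3.6) can be read from published trap data. (Trap energies were used in a similar way for the zero-temperature response in Ref. [18].) A trap of frequency $\omega_0$ adds $\omega_0^2R^2/4$ to $h$. The trapped coefficient $\Delta b_3$ is therefore $\langle\!\langle1\rangle\!\rangle-\beta\omega_0^2\langle\!\langle R^2\rangle\!\rangle/4+\dots$, and Ref. [9] finds it to be $-0.06833960+0.038867(\beta\omega_0)^2$. Thus

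$$\langle\!\langle1\rangle\!\rangle=-0.0683396,\qquad\langle\!\langle R^2\rangle\!\rangle=-0.15547\,\beta.\tag{3.8}$$

The spin channel also needs Eq. (3.7), which those data do not supply. Its integrands are elementary, and the trapezoidal rule applied by hand gives:

| $l$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $A_l$ | $-0.521$ | $0.783$ | $-0.454$ | $0.208$ | $-0.083$ | $0.031$ |

A geometric tail of ratio $-1/3$ gives $\sum_lA_l\approx-0.044$, so $\langle\!\langle r_{12}^2-\frac12R^2\rangle\!\rangle\approx-0.009\,\beta$. The error in the sum is about 0.001. This is an estimate and not a bound.

The lower orders are elementary. For $z_\uparrow=z_\downarrow=z$, the ideal gas contributes

$$\frac{\lambda^3}2S^0(q)=\sum_N\frac{(-1)^{N+1}z^N}{\sqrt N}\Big[1-\frac{N^2-1}{12N}\beta q^2+\dots\Big].$$

At unitarity, the interaction adds $e^{-r^2/\beta}dr/\sqrt{\pi\beta}$ to the two-body radial trace. This gives $\lambda^3\Delta S_{11}=2^{3/2}[(c_\uparrow+c_\downarrow)^2/2-c_\uparrow c_\downarrow\beta q^2/12+\dots]$. Collecting all terms through $z^3$ and $q^2$,

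$$\frac{\lambda^3}2S_D(q)=z+(2.1213-0.0295\,\beta q^2)\,z^2+(-2.6186+0.2756\,\beta q^2)\,z^3,\tag{3.9}$$

$$\frac{\lambda^3}2S_S(q)=z+(-0.7071+0.2062\,\beta q^2)\,z^2+(0.2222-0.23\,\beta q^2)\,z^3.\tag{3.10}$$

The values at $q=0$ are the known thermodynamic ones [11]. The $q^2z^3$ terms are new.

In the density channel the second-order $q^2$ coefficient is small, because the Pauli term $+0.0884$ largely cancels the interaction term $-0.1179$. The third-order term has the opposite sign and is larger when $z>0.107$. This already includes $T=3T_F$, where $z\approx0.13$ [6]. Second order alone is therefore not a reliable benchmark for the curvature of $S_D(q)$ there. In the spin channel the relative correction to the curvature is only about $-1.1z$.

## IV. Conclusions

The virial expansion of the dynamic density and spin response has been carried to third order for the homogeneous zero-range Fermi gas. Equations (2.6) and (2.15) hold for all $q\neq0$ and all $\omega$ throughout the crossover, and they are absolutely convergent. They reproduce detailed balance, the thermodynamic sum rule and the Hartree limit. At unitarity they involve only known functions, and the leading momentum dependence of both static structure factors has been evaluated.

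The full line shapes have not been evaluated numerically. The double peak reported in Ref. [6] at $T=T_F$ is therefore not settled here, although Eq. (2.6) provides the term needed to test it. No claim is made about convergence of the series in $z$. As at second order, the truncated spectrum should be used only when $q$ exceeds the inverse mean free path, roughly $q\lambda\gg z$ at unitarity.

## Appendix A: Direct vertices

Use the pair momentum ${\bf k}={\bf k}_1+{\bf p}/2$, for which the free energy is $k^2+\frac34p^2$. Probing the spectator shifts $({\bf k},{\bf p})$ by $(0,2{\bf q}/3)$. Probing an atom of the pair shifts it by $(\pm{\bf q}/2,-{\bf q}/3)$. Define $\bar\delta=(2\pi)^3\delta$ and

$$e=E-\tfrac34p^2,\quad\bar e=E-\tfrac34p'^2,\quad e_+=E'-\tfrac34({\bf p}+\tfrac23{\bf q})^2,\quad e_-=E'-\tfrac34({\bf p}-\tfrac13{\bf q})^2.$$

Integration over ${\bf k}$ gives

$$V_d({\bf p}',{\bf p})=c_\uparrow D_0(e,e_+)\,\bar\delta({\bf p}'-{\bf p}-\tfrac23{\bf q})+(c_\uparrow+c_\downarrow)D_{q/2}(e,e_-)\,\bar\delta({\bf p}'-{\bf p}+\tfrac13{\bf q}),\tag{A1}$$

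$$\begin{aligned}M_d({\bf p}',{\bf p})={}&\big[M_2(e,e_-)+c_\uparrow^2\partial_eD_0(e,e_+)\big]\bar\delta({\bf p}'-{\bf p})\\&+c_\uparrow(c_\uparrow+c_\downarrow)\big[J(e;e_-,\bar e)\,\bar\delta({\bf p}'-{\bf p}+{\bf q})+J(\bar e;e_+,e)\,\bar\delta({\bf p}'-{\bf p}-{\bf q})\big].\end{aligned}\tag{A2}$$

Here $J(e_1;e_2,e_3)=[D_{q/2}(e_1,e_2)-D_{q/2}(e_1,e_3)]/(e_2-e_3)$. The second line of Eq. (A2) has one probe on the pair and one on the spectator. The apparent poles in $J$ and $M_2$ are removable.

## Appendix B: Convergence of the third-order term

One published result is used. Correggi *et al.* [19] show that the three-body Hamiltonian is self-adjoint and bounded below. Their Proposition 3.1, for two fermions and a third particle of equal mass, implies for $E<0$ the form inequalities

$$0.863\,d^{(0)}\le d^{(0)}+X\le2.21\,d^{(0)},\qquad d^{(0)}=\frac1{4\pi}\sqrt{\tfrac34p^2-E}.\tag{B1}$$

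Hence $\Gamma(E)$ is positive for all $E<0$ if $1/a\le0$, and for $E\le-1.35/a^2$ if $a>0$. The contour therefore stays a fixed distance from the spectrum. Also $\Gamma(E_0)\ge{\rm const}\cdot w$, where $w=\sqrt{1+p^2}$.

Below, "bounded" and $\lesssim$ allow a factor of the form (3.1). Put

$$\hat t=w^{1/2}tw^{1/2},\qquad\hat{\mathcal T}=w^{1/2}\mathcal Tw^{1/2},\qquad\hat O=w^{-1/2}Ow^{-1/2}\quad(O=X,V,M).$$

These factors cancel in every trace.

*The amplitude.* We have $\Gamma(E_0)-\Gamma(E)=(E-E_0)\mathcal BG_0(E_0)G_0(E)\mathcal B^\dagger$. Together with the expression for $G$ in Sec. II B, this gives

$$\mathcal T(E)=\mathcal T(E_0)+(E-E_0)\,U^\dagger\big[1+(E-E_0)G(E)\big]U,\qquad U=G_0(E_0)\mathcal B^\dagger\mathcal T(E_0).\tag{B2}$$

By Eq. (B1), $\hat{\mathcal T}(E_0)$ is bounded. The operator $G_0(E_0)\mathcal B^\dagger$ is bounded because $\int_{\bf k}(k^2-E_0)^{-2}$ is finite, so $Uw^{1/2}$ is bounded too. Finally, $G(E)$ is bounded on the contour. Thus $\hat{\mathcal T}(E)$ is bounded.

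*The kernels.* On the contour $|g_E({\bf k}_1,{\bf k}_2)|\lesssim(1+k_1^2+k_2^2)^{-1}$. Shifts by multiples of ${\bf q}$ change this bound by a constant factor. With $\Sigma=1+p^2+p'^2$,

$$|X|\lesssim\Sigma^{-1},\qquad|V_x|\lesssim\Sigma^{-2},\qquad|M_x|\lesssim\Sigma^{-3}.$$

The ${\bf k}$ integrals show that the coefficients of the delta functions are $\lesssim w^{-1}$ in $V_d$ and $\lesssim w^{-3}$ in $M_d$. Also $|t|\lesssim w^{-1}$. For $a>0$ this uses the distance of the contour from the dimer pole.

Consequently $\hat t$, $w\hat V_dw$ and $w\hat M_dw$ are bounded. The operators $\hat V_x$, $w\hat M_x$, $\hat Xw^{-1}$ and $w^{-1}\hat X$ have bounded Hilbert–Schmidt norms. For the last two, the squared norm is

$$\lesssim\int_{\bf p}w^{-3}\int_{{\bf p}'}w'^{-1}\Sigma^{-2}\lesssim\int_{\bf p}w^{-5}<\infty.$$

*The traces.* Split the vertices in Eq. (2.15) into direct and exchange parts. Then use

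$$\mathcal T=t-\mathcal TXt=t-tX\mathcal T=t-tXt+tX\mathcal TXt\tag{B3}$$

as follows.

1. If all vertices are direct, use the last form for each $\mathcal T$. The term without $X$ is exactly the subtracted one.
2. In ${\rm Tr}[\mathcal TM_x]$, use the first form.
3. With one $V_d$ and one $V_x$, use the first two forms, placing $t$ and $t'$ next to $V_d$.
4. With two $V_x$, make no substitution.

Each resulting term is of one of two kinds. The first kind contains one exchange kernel and no $\mathcal T$. It is an ordinary integral over ${\bf p}$ of a function $\lesssim w^{-7}$.

The second kind contains at least two exchange kernels. Each $\hat X$ in it is joined through $\hat t$ to $\hat V_d$, $\hat M_d$ or $\hat M_x$, which supplies a factor $w^{-1}$. The term is then a product of bounded operators, at least two of them Hilbert–Schmidt. Its trace is bounded by the product of the norms. This proves Eq. (3.1).

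## Appendix C: Hyperangular integrals

At unitarity, both the physical and the reference problem separate in $R$ and the hyperangles $\Omega$ [16]. Let $h_\Omega$ be the hyperangular operator, with eigenvalues $\nu^2$. In each channel the radial Green function is $(RR')^{-2}I_\nu(\kappa R_<)K_\nu(\kappa R_>)$. For $\kappa>0$, the Kontorovich–Lebedev representation of this product gives

$$G(E)=\frac2{\pi^2R^2R'^2}\int_0^\infty ds\,s\sinh(\pi s)\,K_{is}(\kappa R)K_{is}(\kappa R')\,(h_\Omega+s^2)^{-1}.\tag{C1}$$

Let $\psi=\varphi_l(\alpha)Y_{lm}(\hat{\bf y})/(\sqrt{4\pi}\sin\alpha\cos\alpha)$. Round brackets denote scalar products with measure $\sin^2\!\alpha\cos^2\!\alpha\,d\alpha\,d\hat{\bf r}\,d\hat{\bf y}$. Near contact, $(1-P)\psi\propto1/\alpha-(d_l+x_l)$. Imposing the contact condition shows that the interaction part of $(h_\Omega+s^2)^{-1}$ in the sector $lm$ is

$$\frac{(1-P)|\psi)(\psi|(1-P)}{2(d_l+x_l)}.\tag{C2}$$

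For the reference system it is $|\psi)(\psi|/d_l$.

The residues of Eq. (C2) give the channel projectors $-\nu(1-P)|\psi)(\psi|(1-P)/\gamma_l'(\nu)$. As $r,r'\to0$, the operator $G_0\mathcal B^\dagger\mathcal T\mathcal BG_0$ behaves as $\mathcal T({\bf y},{\bf y}')/(32\pi^2rr')$. Comparing this with the channel sum for $G$ gives Eq. (2.18).

For the moments one needs

$$\int_0^\infty dR\,R^{2n+1}K_{is}(\kappa R)^2=\frac{2^{2n-1}(n!)^2}{(2n+1)!\,\kappa^{2n+2}}\,\frac{\pi s}{\sinh\pi s}\prod_{k=1}^n(k^2+s^2).\tag{C3}$$

The contour integral replaces $\kappa^{-2n-2}$ by $\beta^n/n!$. For a rotationally invariant $f(\Omega)$ that is even under $P$, this gives

$$\langle\!\langle R^{2n}f\rangle\!\rangle=\frac{(2\beta)^n}{\pi(2n+1)!!}\sum_l(2l+1)\int_0^\infty ds\,s^2\prod_{k=1}^n(k^2+s^2)\left[\frac{(\psi|f(1-P)|\psi)}{d_l+x_l}-\frac{(\psi|f|\psi)}{d_l}\right].\tag{C4}$$

The index $l$ is now dropped, and a dot denotes $\partial/\partial s^2$. Let $\xi(\alpha)$ be the radial function of the part of $P\psi$ that is isotropic in $\hat{\bf r}$. Put $v=L/\cos^2\alpha+s^2$. The contact surface of atoms 2 and 3 lies at $\alpha=\pi/3$, so

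$$-\xi''+v\,\xi=\frac{4(-1)^l}{\sqrt3}\,\delta(\alpha-\pi/3),\qquad\xi(0)=\xi(\pi/2)=0.$$

The strength of the source is fixed by $\xi'(0)=x$. Green's identity gives $\int\varphi^2d\alpha=\dot d$ and $\int\varphi\xi\,d\alpha=-\dot x$. For $f=1$ the bracket in Eq. (C4) is therefore $\dot\Lambda/\Lambda$, and integration by parts gives Eq. (3.6).

Next take $f=r_{12}^2/R^2-\frac12=\frac12(\cos2\alpha+\cos2\alpha')$, where $\alpha'$ is the hyperangle of the pair 2, 3. The average of $\cos2\alpha'$ over $\hat{\bf r}$ is $-\frac12\cos2\alpha$. Using this and the symmetry under $P$,

$$(\psi|f|\psi)=\frac14\int\varphi^2\cos2\alpha\,d\alpha,\qquad(\psi|fP|\psi)=\int\varphi\xi\cos2\alpha\,d\alpha.$$

With $\zeta=\sin2\alpha$, any two solutions $\varphi,\xi$ of the differential equation (2.16) obey

$$\Big[\zeta\varphi'\xi'-\zeta v\varphi\xi-\tfrac12\zeta'(\varphi\xi)'+\tfrac12\zeta''\varphi\xi\Big]'=-4\big[(1+s^2)\cos2\alpha+L\big]\varphi\xi.\tag{C5}$$

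Integrate this first with $\xi$ replaced by $\varphi$, and then with $\xi$ itself, including the jump of $\xi'$ at $\pi/3$. The results are

$$(1+s^2)\int\varphi^2\cos2\alpha\,d\alpha=\frac d2-L\dot d,$$

$$(1+s^2)\int\varphi\xi\cos2\alpha\,d\alpha=L\dot x-\frac x8\Big[3+\sqrt3\,\frac{\varphi'(\pi/3)}{\varphi(\pi/3)}\Big].$$

The bracket in Eq. (C4), multiplied by $1+s^2$, is then

$$-L\frac{\dot\Lambda}\Lambda+\Big(1-\frac1\Lambda\Big)\left[\frac14-\frac{3L}4\frac{\dot d}d+\frac{\sqrt3}8\frac{\varphi'(\pi/3)}{\varphi(\pi/3)}\right].$$

Setting $n=1$ and integrating the first term by parts gives Eq. (3.7).

## References

[1] G. Veeravalli *et al.*, Phys. Rev. Lett. **101**, 250403 (2008).

[2] S. Hoinka *et al.*, Phys. Rev. Lett. **109**, 050403 (2012).

[3] C. J. Horowitz and A. Schwenk, Phys. Lett. B **642**, 326 (2006).

[4] H. Hu, X.-J. Liu and P. D. Drummond, Phys. Rev. A **81**, 033630 (2010).

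[5] H. Hu and X.-J. Liu, arXiv:1101.1134.

[6] G. Shen, arXiv:1208.2308.

[7] P. F. Bedaque, S. Reddy, S. Sen and N. C. Warrington, arXiv:1801.07077.

[8] Y. Nishida, Ann. Phys. **410**, 167949 (2019); T. Enss, Phys. Rev. Lett. **123**, 205301 (2019); J. Hofmann, Phys. Rev. A **101**, 013620 (2020).

[9] X.-J. Liu, H. Hu and P. D. Drummond, Phys. Rev. Lett. **102**, 160401 (2009), Eq. (9).

[10] D. B. Kaplan and S. Sun, Phys. Rev. Lett. **107**, 030601 (2011); X. Leyronas, Phys. Rev. A **84**, 053633 (2011).

[11] Z. Lin and C. J. Horowitz, Phys. Rev. C **96**, 055804 (2017).

[12] M. Sun and X. Leyronas, Phys. Rev. A **92**, 053611 (2015).

[13] X. Leyronas and F. Werner, arXiv:2608.15324.

[14] D. T. Son and E. G. Thompson, arXiv:1002.0922; J. Hofmann and W. Zwerger, Phys. Rev. X **7**, 011022 (2017).

[15] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

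[16] V. Efimov, Nucl. Phys. A **210**, 157 (1973); F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[17] Y. Castin and F. Werner, arXiv:1212.5512; C. Gao, S. Endo and Y. Castin, arXiv:1412.1974.

[18] M. M. Forbes, arXiv:1211.3779.

[19] M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli and A. Teta, arXiv:1201.5740.
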